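\documentclass[pre,onecolumn,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Microscopic origin and limits of the anomalous diffusion law for silo drainage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The displacements of the grains at the beginning of a silo discharge have been described by a nonlinear diffusion equation, which gives a $q$-Gaussian PDF and the anomalous exponent $\gamma=2/(3-q)$. We derive this description, and find where it fails, in a stochastic model of $N$ grains. In the model, a block of $k$ grains with a common displacement sheds grains at a rate of order $k^{2-q}$, with $1<q<2$. We prove that the PDF is a $q$-Gaussian throughout the window $N^{q-1}\ll t\ll N^{2}$, and that it crosses over to a Gaussian when $t$ is of order $N^2$. The leading behavior of every absolute moment is obtained. The exponent of the mean squared displacement is $\gamma=\min\{2/(3-q),3/2\}$, with a logarithmic correction at $q=5/3$. If only the rim of a compact block can move, the model gives in two dimensions $q=3/2$ and $\gamma=4/3$, the values found in simulations and experiments, with no fitted exponent.
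\end{abstract}

\maketitle

\section{Introduction}

When the outlet of a silo is opened, a packing that was at rest has to break up before it can flow, and during this stage the grains do not behave as independent random walkers. Ar\'evalo, Garcimart\'in and Maza \cite{AGM} followed it in molecular dynamics simulations of disks. They found that the mean squared displacement grows as $t^{\gamma}$ with $\gamma\simeq4/3$, and that the probability density function (PDF) of the displacements is close to a $q$-Gaussian with $q=3/2$. These numbers satisfy the relation $\gamma=2/(3-q)$, which follows from a nonlinear diffusion equation \cite{Plastino,Bukman}. Combe \emph{et al.} \cite{Combe} later confirmed the relation to about $2\%$ in a sheared two-dimensional packing, and found approximately the same pair of values for short strain windows. In spite of this success, the description is phenomenological, and its lack of a foundation in granular media has been pointed out \cite{Kou}. The equation is postulated and $q$ is taken from the data. Its solution never reaches the Gaussian shape observed at long times, and its higher moments are infinite.

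In this work we introduce a model with a finite number of grains in which these questions can be settled rigorously. We obtain the $q$-Gaussian and its range of validity, both in time and in displacement, as well as the crossover to normal diffusion. We then compute the leading term of every absolute moment. The relation between $\gamma$ and $q$ turns out to hold for $q<5/3$, and to be replaced by $\gamma=3/2$ beyond that value. Finally, we show that a simple geometrical rule selects the observed exponents. The rules of the model are hypotheses about the packing, and everything else is deduced from them.

\section{The nonlinear diffusive approach}

The equation used in \cite{AGM} for each Cartesian component of the displacement is
\begin{equation}
\frac{\partial p}{\partial t}=D_0\frac{\partial^2 p^{\nu}}{\partial x^2},\qquad q=2-\nu. \label{nlde}
\end{equation}
We consider the superdiffusive range $0<\nu<1$, and we write
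\begin{equation}
n=\frac{1+\nu}{1-\nu}=\frac{3-q}{q-1}>1,\qquad \kappa=\frac{1}{1-\nu}=\frac{n+1}{2}.
\end{equation}
The solution for a point source \cite{Barenblatt,Bukman} is $L^{-1}f(x/L)$, where $L=(D_0t)^{1/(3-q)}$ and
\begin{equation}
f(y)=\left(a+\frac{y^2}{2\nu n}\right)^{-\kappa}. \label{qg}
\end{equation}
The constant $a$ is fixed by normalization. For large $|y|$ this $q$-Gaussian behaves as $B|y|^{-n-1}$, with $B=(2\nu n)^{\kappa}$.

Two consequences are apparent. First, the solution keeps its shape forever. It was suggested in \cite{AGM} that it becomes Gaussian when $q<5/3$, but this property belongs to sums of independent $q$-Gaussian variables and not to Eq.~(\ref{nlde}). Second, the moments of order $n$ or larger diverge. The equation therefore predicts nothing about the kurtosis for $q=3/2$, or about the mean squared displacement for $q\ge5/3$.

Several dynamics have been proposed for Eq.~(\ref{nlde}). Borland \cite{Borland} let the noise acting on a particle depend on its own PDF. Boon and Lutsko \cite{Boon} expanded a master equation with concentration-dependent jump probabilities, and obtained exponents up to $3/2$. Hansen, Flekk{\o}y and Baldelli \cite{Hansen} simulated walkers that interact through their local concentration. They noted that the outermost particle cuts off the moments, and that a regularized diffusivity restores normal diffusion at low concentration. These works rest on formal expansions and on simulations.

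Rigorous derivations from lattice gases are also available. They cover fixed densities \cite{KL,JLS,GNS}, and diverging densities for the exponents $-1$ \cite{HJV} and $\nu>1$ \cite{Gess}. They start from an extended profile on a ring and control the bulk of the distribution. A displacement PDF requires instead a point source on the infinite line, and its moments depend on the dilute tails. As far as we know, this problem has not been solved for an interacting system with $0<\nu<1$.

\section{The microscopic model}

Consider $N$ grains, and let $X_i(t)$ be one component of the displacement of grain $i$ relative to the mean flow. It is an integer multiple of an elementary step, which we take as the unit of length, and $X_i(0)=0$. Let $\eta_x$ be the number of grains with displacement $x$. These grains have kept their relative positions along that axis, so we regard them as a \emph{block} that has not yet been sheared. At $t=0$ there is a single block.

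We assume that, on average, only $g(k)$ of the grains in a block of size $k$ are free to move. More precisely, each grain attempts the steps $+1$ and $-1$ at unit rate each, and an attempt made from $x$ succeeds with probability $g(\eta_x)/\eta_x$. The function $g$ satisfies
\begin{equation}
g(0)=0,\quad g(1)=1,\quad 0\le g(k+1)-g(k)\le1,\quad \lim_{k\to\infty}\frac{g(k)}{k^{\nu}}=D\in(0,\infty). \label{rates}
\end{equation}
Hence $1\le g(k)\le\min(k,Ck^\nu)$ for $k\ge1$. Here and below, $C$ is a constant that depends only on $g$ and may change from line to line. The numbers $\eta_x$ form a zero-range process \cite{Spitzer} in the space of displacements.

Each $X_i$ is a symmetric martingale, and all of them have the same distribution, so we often write just $X$. For any function $\psi$ of at most exponential growth,
\begin{equation}
\frac{d}{dt}\sum_x\psi(x)\langle\eta_x\rangle=\sum_x\Delta\psi(x)\,\langle g(\eta_x)\rangle, \label{master}
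\end{equation}
where $\Delta$ is the discrete Laplacian. In particular,
\begin{equation}
\langle X^2\rangle=\frac2N\int_0^t\sum_x\langle g(\eta_x)\rangle\,dt'\le2t. \label{msd}
\end{equation}
These equations are not closed, and we shall not use any closure approximation.

\subsection{Probability density functions and moments}

We define the length
\begin{equation}
L=\left(DtN^{\nu-1}\right)^{1/(1+\nu)},
\end{equation}
which corresponds to $D_0=DN^{\nu-1}$. By the \emph{early window} we mean any limit in which $L\to\infty$ and $t/N^2\to0$, that is, $N^{q-1}\ll t\ll N^2$. Since
\begin{equation}
\left(\frac NL\right)^{1+\nu}=\frac{N^2}{Dt},\qquad \left(\frac{\sqrt t}{L}\right)^{n}=\frac{N}{D^{\kappa}\sqrt t}, \label{scales}
\end{equation}
in this window $1\ll L\ll\sqrt t\ll N$. The symbol $\sim$ means that a ratio tends to one. The following results hold for every $g$ that satisfies Eq.~(\ref{rates}).

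(i) \emph{In the early window, the displacements in a single realization follow the $q$-Gaussian. The fraction of grains with $X_i>yL$ converges in probability to $\int_y^\infty f$, uniformly in $y$.}

(ii) \emph{In the early window, the tails are also $q$-Gaussian, with vanishing relative error, up to the distance $\sqrt t$:}
\begin{equation}
P(X>R)\sim\int_{R/L}^\infty f(y)\,dy\qquad\text{whenever }R\ge0\text{ and }R/\sqrt t\to0. \label{tail}
\end{equation}

(iii) \emph{If $N\to\infty$ and $t/N^2\to s\in(0,\infty)$, the empirical distribution of the $X_i/N$ converges in probability to a deterministic distribution $P_s$. This is the point-source solution, in the sense made precise in Sec.~\ref{cross}, of}
\begin{equation}
\frac{\partial p}{\partial s}=\frac{\partial^2\Phi(p)}{\partial y^2}. \label{hydro}
\end{equation}
\emph{Here $\Phi(p)$ is the average of $g(k)$ with weights proportional to $\lambda^k/[g(1)\cdots g(k)]$, and $\lambda$ is chosen so that the average of $k$ is $p$.}

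(iv) \emph{If $t/N^2\to\infty$, then $X/\sqrt{2t}$ converges in distribution to a standard Gaussian. Moreover, for all $N$ and $t$,}
\begin{equation}
0\le2t-\langle X^2\rangle\le N\sqrt t. \label{normal}
\end{equation}

(v) \emph{In the early window, for every $\beta>0$,}
\begin{equation}
\langle|X|^\beta\rangle\sim
\begin{cases}
L^\beta\int|y|^\beta f(y)\,dy, & \beta<n,\\[2pt]
(B/n)\,(Dt)^{(n+1)/2}\,N^{-1}\ln(N^2/t), & \beta=n,\\[2pt]
A_\beta\, t^{(\beta+1)/2}\,N^{-1}, & \beta>n,
\end{cases} \label{moments}
\end{equation}
\emph{where the constant}
\begin{equation}
A_\beta=\lim_{s\to0}\,s^{-(\beta+1)/2}\int|y|^\beta P_s(dy) \label{Abeta}
\end{equation}
\emph{exists and is finite and positive.}

Thus the moment of order $\beta$ grows with the exponent $\min\{\beta/(3-q),(\beta+1)/2\}$. Since $n>2$ exactly when $q<5/3$, the choice $\beta=2$ gives our main result,
\begin{equation}
\gamma=\min\left\{\frac{2}{3-q},\ \frac32\right\},\qquad 1<q<2, \label{main}
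\end{equation}
with a logarithmic factor at $q=5/3$. The next three sections contain the proofs.

\section{The beginning of the discharge}

\subsection{The core of the PDF}

To prove (i) we follow the $L^2$ distance between cumulative distributions. This is the $H^{-1}$ distance, which Eq.~(\ref{nlde}) is known to contract \cite{Brezis,Toscani}, and which was used for hydrodynamic limits in \cite{Funaki}. In our case the error due to the discreteness of the grains vanishes as soon as the occupation numbers are large, however slowly they grow.

Put $h=1/L$ and $\rho=N/L$, so that $h\to0$ and $\rho\to\infty$. Let $H_x=\sum_{z>x}\eta_z$. For $0\le\sigma\le1$ define
\begin{equation}
v_x=\frac{\eta_x(\sigma t)}{\rho},\qquad F_x=\frac{H_x(\sigma t)}{N},\qquad G(v)=\frac{g(\rho v)}{D\rho^\nu},
\end{equation}
where $g$ is interpolated linearly. The function $G$ is nondecreasing and tends to $v^\nu$ uniformly on bounded intervals. We have $F_{x-1}-F_x=hv_x$. Since $Dt\rho^\nu/N=L$, the drift of $F_x$ in the time $\sigma$ is $[G(v_x)-G(v_{x+1})]/h$.

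Fix $\varepsilon>0$, and let $U(y,\sigma)=b^{-1}f(y/b)$ with $b=(\sigma+\varepsilon)^{1/(1+\nu)}$. This function is bounded and uniformly continuous, and it solves $\partial_\sigma U=\partial_y^2U^\nu$. Define
\begin{equation}
W_x=\frac1h\int_{xh}^{(x+1)h}dy\int_y^\infty U(y',\sigma)\,dy',\qquad w_x=\frac{W_{x-1}-W_x}{h},\qquad V_x=U(xh,\sigma)^\nu.
\end{equation}
Then $dW_x/d\sigma=(V_x-V_{x+1})/h$ exactly. Besides, $w_x$ is a weighted average of $U$ over $[(x-1)h,(x+1)h]$, and $h\sum_xw_x=h\sum_xv_x=1$.

Consider $E(\sigma)=h\sum_x\langle(F_x-W_x)^2\rangle$. Every jump changes a single $F_x$ by $\pm1/N$, and the total jump rate in the time $\sigma$ is at most $2tN$. The quadratic variation therefore contributes at most $2th/N=2/(D\rho^\nu)$ to $dE/d\sigma$. We sum the drift term by parts, which is legitimate because $n>1$, and obtain
\begin{equation}
\frac{dE}{d\sigma}\le-2h\sum_x\big\langle(v_x-w_x)\,[G(v_x)-V_x]\big\rangle+\frac{2}{D\rho^\nu}.
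\end{equation}
By monotonicity $(v_x-w_x)[G(v_x)-G(w_x)]\ge0$, and so
\begin{equation}
\frac{dE}{d\sigma}\le4\sup_x|G(w_x)-V_x|+\frac{2}{D\rho^\nu}.
\end{equation}
For fixed $\varepsilon$ the right-hand side tends to zero, uniformly in $\sigma$. Initially all the grains are at the origin, and scaling gives $E(0)\le C\varepsilon^{1/(1+\nu)}$. Hence $\limsup E(1)\le C\varepsilon^{1/(1+\nu)}$.

As $h\to0$ and then $\varepsilon\to0$, the step function with values $W_x(1)$ tends to $\int_y^\infty f$ in $L^2$ distance. It follows that the fraction $F(y)$ of grains with $X_i(t)>yL$ satisfies
\begin{equation}
\left\langle\int\Big[F(y)-\int_y^\infty f\Big]^2dy\right\rangle\to0.
\end{equation}
Both functions are monotone and the limit is Lipschitz, so the convergence is also uniform in $y$, in probability. This proves (i).

\subsection{A bound on the tails}

The relevant measure of the number of grains beyond a distance $R$ is
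\begin{equation}
m(R)=N(L/R)^n=(Dt)^\kappa R^{-n},
\end{equation}
which does not depend on $N$. We claim that, if $L\ge1$ and $t\ge1$,
\begin{equation}
N\,P\big(|X(t')|\ge R\big)\le C\,m(R)\,e^{-R/(2\sqrt t)}\qquad\text{for all }R>0,\ t'\le t. \label{bound}
\end{equation}

We first obtain the bound without the exponential, adapting the local mass estimate of Herrero and Pierre \cite{Herrero}. It is trivial for $R\le L$. For $R>L$ take
\begin{equation}
\psi=\zeta^\kappa,\qquad \zeta=\frac{x^2+L^2}{x^2+R^2},\qquad \omega=\frac{R^2}{(x^2+R^2)^2}.
\end{equation}
One checks that $\zeta'^2\le4\zeta\omega$ and $|\zeta''|\le6\omega$. As $\kappa-1=\kappa\nu$, this gives $|\psi''|\le C\psi^\nu\omega$. Because $L\ge1$, the functions $\psi$ and $\omega$ change by a bounded factor over a unit distance, so $\Delta\psi$ obeys the same bound.

Let $Y=\sum_x\psi(x)\langle\eta_x\rangle$. Eq.~(\ref{master}) and the inequalities of Jensen and H\"older give
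\begin{equation}
\frac{dY}{dt'}\le C\sum_x\omega\,\big(\psi\langle\eta_x\rangle\big)^\nu\le CY^\nu\Big(\sum_x\omega^\kappa\Big)^{1-\nu}\le CY^\nu R^{-n(1-\nu)}.
\end{equation}
Initially $Y=N(L/R)^{n+1}\le m(R)$. Integrating the inequality for $Y^{1-\nu}$, we find $Y\le Cm(R)$ up to time $t$. Since $\psi\ge2^{-\kappa}$ for $|x|\ge R$, the power-law bound follows. It also gives Eq.~(\ref{bound}) for $R\le3r$, where $r=\sqrt t$.

For larger $R$ we use $\chi(x)=\cosh[(|x|-2r)_+/r]-1$, where $u_+=\max(u,0)$. Its Laplacian vanishes for $|x|<r$ and is at most $Cr^{-2}(\chi+1)$ elsewhere. With $g(k)\le k$ and the bound just proved, the sum $Z=\sum_x\chi(x)\langle\eta_x\rangle$ satisfies
\begin{equation}
\frac{dZ}{dt'}\le Cr^{-2}\,[Z+m(r)],\qquad Z(0)=0.
\end{equation}
Thus $Z\le Cm(r)$ up to time $t=r^2$. For $R\ge3r$, the left-hand side of Eq.~(\ref{bound}) is then at most $Cm(r)e^{-R/r}=Cm(R)(R/r)^ne^{-R/r}$. This proves the claim.

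\subsection{Comparison between two samples}

We need to compare two copies $\eta$ and $\eta'$ of the process, for which we use the standard coupling \cite{Andjel}. At each site and in each direction the two copies jump together at the smaller of their rates, and the copy with the larger rate also jumps alone at the difference of the rates. Since $g$ is nondecreasing, the order $\eta'\le\eta$ is preserved.

Define
\begin{equation}
u_z=H_z-H'_z,\qquad c_z=g(\eta_z)-g(\eta'_z),\qquad j_z=c_z\,\mathbf 1\{\max(u_{z-1},u_z)>0\}.
\end{equation}
Note that $c_z$ is zero or has the sign of $u_{z-1}-u_z$. The integer $u_z$ increases by one at rate $(c_z)_++(-c_{z+1})_+$, and decreases by one at rate $(-c_z)_++(c_{z+1})_+$. The drift of $(u_z)_+$ is at most $j_z-j_{z+1}$, as three cases show. If $u_z\ge1$, both quantities equal $c_z-c_{z+1}$. If $u_z=0$, both equal $(c_z)_++(-c_{z+1})_+$. If $u_z<0$, the drift vanishes while $j_z\ge0\ge j_{z+1}$. For bounded weights $\varphi_z\ge0$ such that the sums converge, we get
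\begin{equation}
\frac{d}{dt}\sum_z\varphi_z\langle(u_z)_+\rangle\le\sum_z(\varphi_z-\varphi_{z-1})\langle j_z\rangle. \label{kato}
\end{equation}

If both copies have $N$ grains we can take $\varphi=1$ and exchange their roles, so that $\sum_z\langle|u_z|\rangle$ does not increase. The sum $N^{-1}\sum_z|u_z|$ is the Wasserstein distance $\mathcal W_1$ between the two empirical distributions. Its average is therefore nonincreasing in time.

The second use of Eq.~(\ref{kato}) is to show that the tails saturate when $N$ grows. For the model with $N$ grains at time $t$, let
\begin{equation}
T_N(x)=N\langle(X-x)_+\rangle.
\end{equation}
This function is convex, nonincreasing and linear between integers, and it equals $\sum_{z\ge x}\langle H_z\rangle$ at integer $x$. Suppose that $L\ge1$, $t\ge1$ and $1\le N'\le N$. Then, for any integer $\ell\ge1$ and any $x\ge2\ell$,
\begin{equation}
T_{N'}(x)\le T_N(x)\le T_{N'}(x-3\ell)+C\,\ell\,m(\ell)\left[\frac{m(\ell)}{N'}\right]^{1-\nu}. \label{sat}
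\end{equation}

The first inequality is the preservation of order. For the second, start $\eta$ with $N$ grains at the origin and $\eta'$ with $N'$ grains at $3\ell$. Let $\varphi_z$ vanish for $z\le\ell$, equal one for $z\ge2\ell$, and be linear in between. The weighted sum in Eq.~(\ref{kato}) is initially zero, and at time $t$ it bounds $T_N(x)-T_{N'}(x-3\ell)$ from above.

For $\ell<z\le2\ell$, the current $j_z$ vanishes outside the event $\Omega=\{H_\ell>H'_{2\ell}\}$. On this event $H_\ell+(N'-H'_{2\ell})>N'$. Both terms count grains that have moved at least a distance $\ell$. Eq.~(\ref{bound}) applies to both copies, because $L$ increases when $N$ is reduced, so each term has average at most $Cm(\ell)$. Markov's inequality gives $P(\Omega)\le Cm(\ell)/N'$. By H\"older's inequality, the right-hand side of Eq.~(\ref{kato}) is at most
\begin{equation}
\frac C\ell\sum_{\ell<z\le2\ell}\langle\eta_z^\nu\,\mathbf 1_\Omega\rangle\le C\left[\frac{m(\ell)}{\ell}\right]^\nu\left[\frac{m(\ell)}{N'}\right]^{1-\nu}.
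\end{equation}
We integrate up to time $t$ and use the identity $Dt\,[m(\ell)/\ell]^\nu=\ell\,m(\ell)$. This proves Eq.~(\ref{sat}).

\section{The crossover to normal diffusion}
\label{cross}

At times of order $N^2$ the occupation numbers are of order one, and we can use the classical hydrodynamic limit (\cite{KL}, Chapter 5, Theorem 1.1). It applies to the process on a ring whose size is proportional to $N$, and it has four hypotheses. The increments of $g$ are bounded. The sum $\sum_k\lambda^k/[g(1)\cdots g(k)]$ is finite for every $\lambda$. The initial empirical measure converges to an integrable profile. Finally, the initial values of $\sum_x\langle\eta_x^2\rangle$ and of the entropy relative to an invariant product measure are $O(N)$. The conclusion is that the empirical measure at time $sN^2$ converges in probability to the unique weak solution of Eq.~(\ref{hydro}) with that initial profile.

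The first two hypotheses follow from Eq.~(\ref{rates}). Our initial state violates the other two, so we approximate it. Take a smooth even probability density supported in $[-\varepsilon,\varepsilon]$, with $\varepsilon<1$. Place the grains at its $N$ quantiles, multiplied by $N$ and rounded to integers. For fixed $\varepsilon$ the occupation numbers are bounded, so the theorem applies on a ring of $2KN$ sites, with $K\ge2$ an integer. Let $p^{\varepsilon,K}$ be the corresponding solution, viewed as a density on $[-K,K)$.

Measure lengths in units of $N$. By the contraction of $\mathcal W_1$, spreading the source changes the empirical distribution on the line by at most $\varepsilon+1/N$ on average. To pass from the line to the ring, consider the process in which the grains are removed when they reach $\pm KN$. By the preservation of order it can be coupled so that both other processes contain it. Its grains are stopped martingales with jump rate at most $2$, so the mean fraction removed by time $sN^2$ is at most $C(1+s)/K^2$. Lastly, between the times $sN^2$ and $t$ the mean squared displacement of a grain is at most $2|t-sN^2|=o(N^2)$.

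Consequently, the mean bounded-Lipschitz distance between our empirical distribution and $p^{\varepsilon,K}(\cdot,s)$ has upper limit at most $\varepsilon+C(1+s)/K^2$. By the triangle inequality, the densities $p^{\varepsilon,K}(\cdot,s)$ form a Cauchy family as $\varepsilon\to0$ and $K\to\infty$. Their limit $P_s$ is what we call the point-source solution, and the empirical distribution converges to it. This proves (iii).

Let us turn to longer times, and consider $Q=\sum_{i<j}|X_i-X_j|$. The Laplacian of $|x|$ equals $2$ at the origin and vanishes elsewhere, so the drift of $Q$ is $2\sum_xg(\eta_x)(\eta_x-1)$. For every $k\ge0$ we have $k-g(k)\le g(k)(k-1)$. Eq.~(\ref{msd}) then gives
\begin{equation}
2t-\langle X^2\rangle=\frac2N\int_0^t\sum_x\langle\eta_x-g(\eta_x)\rangle\,dt'\le\frac{\langle Q\rangle}{N}.
\end{equation}
Two grains never jump at the same instant, so $\langle(X_i-X_j)^2\rangle=2\langle X^2\rangle\le4t$. Hence $\langle Q\rangle\le N^2\sqrt t$, and Eq.~(\ref{normal}) follows.

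Now let $S$ be the sum of all the steps attempted by a grain, which is a simple random walk of variance $2t$. The difference $S-X$ is the martingale formed by the rejected steps, and so
\begin{equation}
\langle(S-X)^2\rangle=2t-\langle X^2\rangle\le N\sqrt t. \label{rw}
\end{equation}
This is $o(t)$ when $t/N^2\to\infty$, and the central limit theorem for $S$ proves (iv).

Eq.~(\ref{rw}) also shows that $P_s$ is not concentrated at the origin when $s>1/4$. Otherwise $(S-X)/N$ would tend to a Gaussian of variance $2s$, and Fatou's lemma would give $2s\le\sqrt s$.

\section{The tails and the anomalous exponent}

We return to the early window. Result (i) says nothing about distances $R\gg L$, which are reached by a vanishing fraction of the grains. However, Eq.~(\ref{sat}) allows us to replace the sample by a smaller one, for which $R$ is a typical distance.

Let $L\ll R\le\sqrt t$, so that $m(R)\to\infty$ and $m(R)/N\to0$. For fixed $M>0$ take $N'=\lfloor Mm(R)\rfloor$. Suppose that, for every $M$ and every $y>0$,
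\begin{equation}
\frac{T_{N'}(yR)}{R\,m(R)}\to\tau_M(y). \label{tauM}
\end{equation}
The functions $\tau_M$ are convex and nondecreasing in $M$. By Eq.~(\ref{bound}) they are at most $Cy^{1-n}$. They therefore increase to a convex, hence continuous, function $\tau$ on $(0,\infty)$. Eq.~(\ref{sat}), with $\ell=\lfloor\delta R\rfloor$ and $0<\delta<y/3$, gives
\begin{equation}
\tau_M(y)\le\liminf\frac{T_N(yR)}{R\,m(R)}\le\limsup\frac{T_N(yR)}{R\,m(R)}\le\tau_M(y-3\delta)+C_\delta M^{\nu-1},
\end{equation}
where $C_\delta$ does not depend on $M$. Letting $M\to\infty$ and then $\delta\to0$, we conclude that
\begin{equation}
\frac{T_N(yR)}{R\,m(R)}\to\tau(y). \label{tau}
\end{equation}
We now verify Eq.~(\ref{tauM}) in the two cases that we need.

\subsection{The power-law region}

Suppose that $L\ll R\ll\sqrt t$. The smaller sample has length $L'\sim RM^{-1/n}\to\infty$. Also $t/N'^2\to0$, because $m(R)/\sqrt t=D^\kappa(\sqrt t/R)^n$. This sample is thus in its own early window, and (i) applies to it. Eq.~(\ref{bound}) with $n>1$ provides uniform integrability, so Eq.~(\ref{tauM}) holds with
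\begin{equation}
\tau_M(y)=M^{1-1/n}\int(z-yM^{1/n})_+f(z)\,dz,\qquad \tau(y)=\frac{B\,y^{1-n}}{n(n-1)}.
\end{equation}
When convex functions converge to a differentiable limit, their one-sided derivatives converge too. Differentiating Eq.~(\ref{tau}) at $y=1$, we find
\begin{equation}
P(X>R)\sim\frac Bn\left(\frac LR\right)^n\sim\int_{R/L}^\infty f. \label{power}
\end{equation}
If $R/L$ is bounded, Eq.~(\ref{tail}) follows from (i). Every sequence has a subsequence of one of these two kinds, and so (ii) is proved.

The first two lines of Eq.~(\ref{moments}) now follow. For $\beta<n$, Eq.~(\ref{bound}) makes $|X/L|^\beta$ uniformly integrable, and (i) gives the limit. For $\beta=n$ we write
\begin{equation}
\langle|X|^n\rangle=2n\int_0^\infty R^{n-1}P(X>R)\,dR,
\end{equation}
and choose $K\to\infty$ so slowly that $K^n=o(\ln(\sqrt t/L))$. By Eq.~(\ref{bound}), the ranges $R<KL$ and $R>\sqrt t/K$ contribute $O(K^nL^n)$. Between them Eq.~(\ref{power}) holds uniformly, since it holds along every sequence. The integral is therefore asymptotic to $2BL^n\ln(\sqrt t/L)$. By Eq.~(\ref{scales}), $\ln(\sqrt t/L)\sim(2n)^{-1}\ln(N^2/t)$. As $L^n=(Dt)^\kappa/N$, this is the stated result.

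\subsection{The outer region}

Suppose now that $R=\sqrt t$, so that $R\,m(R)=D^\kappa t$. In this case $t/N'^2\to s=(MD^\kappa)^{-2}$, and the smaller sample is in the crossover regime. By (iii), with the uniform integrability given by Eq.~(\ref{msd}),
\begin{equation}
\frac{T_{N'}(y\sqrt t)}{t}\to\theta_s(y)=s^{-1/2}\int(s^{-1/2}z-y)_+\,P_s(dz).
\end{equation}
Thus Eq.~(\ref{tauM}) holds again. The functions $\theta_s$ increase to a limit $\theta$ as $s$ decreases to zero, and Eq.~(\ref{tau}) says that $T_N(y\sqrt t)/t\to\theta(y)$.

For $\beta>1$ and a symmetric distribution, two integrations by parts give
\begin{equation}
\frac{N\langle|X|^\beta\rangle}{t^{(\beta+1)/2}}=2\beta(\beta-1)\int_0^\infty y^{\beta-2}\,\frac{T_N(y\sqrt t)}{t}\,dy.
\end{equation}
By Eq.~(\ref{bound}) the integrand is at most $Cy^{\beta-n-1}e^{-y/2}$, which is integrable when $\beta>n$. Dominated convergence gives the finite limit $2\beta(\beta-1)\int y^{\beta-2}\theta\,dy$.

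The same integrations by parts yield
\begin{equation}
2\beta(\beta-1)\int_0^\infty y^{\beta-2}\theta_s(y)\,dy=s^{-(\beta+1)/2}\int|z|^\beta P_s(dz). \label{mono}
\end{equation}
By monotone convergence, the limit just found is the constant $A_\beta$ of Eq.~(\ref{Abeta}). It is positive because Eq.~(\ref{mono}) is nonincreasing in $s$ and does not vanish for $s>1/4$. This completes the proof of (v), and hence of Eq.~(\ref{main}).

For $\beta=2$, the monotonicity of Eq.~(\ref{mono}) has a further consequence. The logarithmic slope of the limiting mean squared displacement cannot exceed $3/2$ anywhere in the crossover.

\section{Discussion}

We have obtained the $q$-Gaussian, its anomalous scaling and its crossover to a Gaussian from a single particle dynamics. The Gaussian is reached for every $q<2$, once the blocks have dissolved into isolated grains. The exponent $3/2$ has a simple origin. Of the order of $\sqrt t$ grains have escaped to distances of order $\sqrt t$, however large $N$ is, and they contribute about $t^{3/2}/N$ to the mean squared displacement. For $q>5/3$ this exceeds the contribution of the core, whose width still follows Eq.~(\ref{nlde}). The argument requires a finite jump rate for an isolated grain, so it does not apply to walkers with unbounded diffusivity. Bilinear moment spectra like Eq.~(\ref{moments}) are known as strong anomalous diffusion \cite{Castiglione}. A power law cut off at $\sqrt t$ also governs the moments of a single particle in a logarithmic potential \cite{Kessler}.

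The model also suggests why $q=3/2$ is observed. Suppose that the blocks are compact in $d\ge2$ dimensions and that only the grains on their surface can move. Then $\nu=1-1/d$, and
\begin{equation}
q=1+\frac1d,\qquad \gamma=\frac{2d}{2d-1}.
\end{equation}
For disks one can take $g(k)=\lceil\sqrt{12k-3}\,\rceil-3$ for $k\ge2$, the size of the rim of a close-packed cluster \cite{Harborth}. This satisfies Eq.~(\ref{rates}) with $\nu=1/2$ and $D=\sqrt{12}$. For any $g$ with $\nu=1/2$, the limiting PDF normalized by its standard deviation is $(2/\pi)(1+x^2)^{-2}$, which is the curve used in \cite{AGM}. Eq.~(\ref{moments}) gives in addition
\begin{equation}
\langle X^2\rangle\sim\left(\frac{9\pi D^2}{2N}\right)^{2/3}t^{4/3},\qquad
\frac{\langle X^4\rangle}{\langle X^2\rangle^2}\sim A_4\left(\frac{2}{9\pi D^2}\right)^{4/3}\left(\frac{N^2}{t}\right)^{1/6}.
\end{equation}
The kurtosis, which is infinite according to Eq.~(\ref{nlde}), should thus decay as $t^{-1/6}$. For spheres the same rule predicts $q=4/3$ and $\gamma=6/5$. We have not tested these predictions against data.

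Let us stress the scope of these results. The model follows one component of the displacement and ignores where the grains are in the silo. The compactness of the blocks is assumed and not derived from the contact forces. The model has no ballistic regime, and it does not address the persistent vertical tails of the stationary flow \cite{AGM} or the intermediate values of $q$ found under sustained shear \cite{Combe}. Its mechanism can nevertheless be checked directly. The steps of a grain are uncorrelated, and superdiffusion arises because the fraction of mobile grains grows. The mean squared displacement between two times should then equal the difference between its values measured from the opening of the outlet.

\end{document}
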